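\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title[Gautschi's Conjecture by a Maximum Principle]
{A Short Proof of Gautschi's Conjecture on Subrange Jacobi Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Consider the monic orthogonal polynomials \(\pi_n\) of the weight
\((1-x)^\alpha(1+x)^\beta\) restricted to \([-c,c]\), with
\(-1<\alpha<\beta\) and \(0<c\leq1\). Gautschi's conjecture is the
inequality
\[
\left[\frac{\pi_n(-c)}{\pi_n(c)}\right]^2
\left(\frac{1-c}{1+c}\right)^{\beta-\alpha}<1.
\]
Botta, Castillo and Tertuliano da Silva proved it by combining an
induction on \(n\) with a first-crossing argument in \(c\). We give a
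shorter proof in which the interval stays fixed. For \(c<1\), the
left-hand side, viewed as a sequence in \(n\), starts below \(1\),
tends to \(1\), and is less than \(1\) at each of its local maxima.
The argument uses neither induction nor differentiation with respect
to \(c\), and it treats all admissible exponents at once.
\end{abstract}

\maketitle

\section{Introduction}

We fix real numbers \(\alpha\), \(\beta\) and \(c\) with
\[
-1<\alpha<\beta,
\quad
0<c\leq1,
\]
and put \(w(x)=(1-x)^\alpha(1+x)^\beta\). The subrange Jacobi
polynomials \cite{Gautschi2012} are the monic polynomials \(\pi_n\),
\(\deg\pi_n=n\), orthogonal for the inner product
\[
\langle f,g\rangle=\int_{-c}^{c}f(x)g(x)w(x)\,dx.
\]
Their zeros serve as Gaussian nodes for the truncated weight. Gautschi
\cite{Gautschi2018} showed that the positive nodes increase with \(c\)
provided that \(w\pi_n^2\) is larger at \(c\) than at \(-c\), and he
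conjectured that this is always so.

\begin{conjecture}[Gautschi, 2018]\label{conj:gautschi}
If \(-1<\alpha<\beta\) and \(0<c\leq1\), then
\begin{equation}
\theta_n:=
\left[\frac{\pi_n(-c)}{\pi_n(c)}\right]^2
\left(\frac{1-c}{1+c}\right)^{\beta-\alpha}<1,
\quad n\geq1.
\label{eq:gautschi}
\end{equation}
\end{conjecture}

Milovanovi\'c settled the case
\(\beta-\alpha\geq c\lvert\alpha+\beta\rvert\), in which \(w\) increases
on \([-c,c]\); see the account in \cite[Sections~1 and~2]{BCT2026}. The
full statement is due to Botta, Castillo and Tertuliano da Silva
\cite[Theorem~1.2]{BCT2026}.

\begin{theorem}\label{thm:global}
Inequality \eqref{eq:gautschi} is true for all \(n\geq1\),
\(-1<\alpha<\beta\) and \(0<c\leq1\).
\end{theorem}

The main text of \cite{BCT2026} divides the parameter domain into five
regions. That paper also contains two shorter routes, which are the
simplest known to us: the strengthened crossing lemma of
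\cite[Remark~3.5]{BCT2026}, and the reflection argument of
\cite[Appendix~A]{BCT2026}, which was generated by ChatGPT and
communicated by J.~Matuzas. Both proceed by induction on the degree and,
within each step, by continuation in \(c\). They therefore need the
smooth dependence of \(\pi_n\) on \(c\), the validity of
\eqref{eq:gautschi} for small \(c\), a formula for the motion of the sum
of the zeros, and the derivative of the endpoint difference at a first
crossing.

None of these is needed here. We keep \(c\) fixed and look at a degree
\(n\) for which \(\theta_n\) is largest. The sum of the zeros of
\(\pi_{n+1}\) is then bounded above in two ways, once by the three-term
recurrence and once by an integration by parts with two kernel
polynomials. These two bounds give \(\theta_n<1\) in one line.

Several ideas come from \cite{BCT2026}. Lemma~\ref{lem:integration}
below is their Lemma~3.1, which we prove again. Their crossing lemma
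already combines a bound on the sum of the zeros with the recurrence
evaluated at \(\pm c\). Their Remark~3.5 and Appendix~A use Markov's
theorem to fix the sign of a sum of logarithmic derivatives at the
endpoints, and the integration in that remark is the closest precursor
of ours. The new steps are the maximum principle in the degree and the
kernel identity \eqref{eq:kernel-identity}.

Section~\ref{sec:endpoint} finds the limit of \(\theta_n\) and records
the integration identity. Section~\ref{sec:kernel} contains the kernel
bound, and Section~\ref{sec:maximum} proves Theorem~\ref{thm:global}.

\section{The endpoint ratio and the integration identity}
\label{sec:endpoint}

When \(c=1\) we have \(\theta_n=0\), because \(\pi_n(1)\neq0\) and
\(\beta>\alpha\). From now on \(0<c<1\), so that \(w\) is smooth and
positive on \([-c,c]\). Put
\[
\lambda=\frac{\beta-\alpha}{2}>0,
\quad
\nu=\frac{\alpha+\beta+2}{2}>0,
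\quad
h_k=\langle\pi_k,\pi_k\rangle,
\]
and denote by \(\Sigma_k\) the sum of the zeros of \(\pi_k\), with
\(\Sigma_0=0\).

The zeros of an orthogonal polynomial are simple and lie inside the
interval of orthogonality \cite[Theorem~3.3.1]{Szego1975}. Hence
\[
\pi_k(c)>0,
\quad
R_k:=(-1)^k\frac{\pi_k(-c)}{\pi_k(c)}>0.
\]
The three-term recurrence \cite[Theorem~3.2.1]{Szego1975} takes the form
\begin{equation}
(x+\Sigma_k-\Sigma_{k+1})\pi_k(x)
=\pi_{k+1}(x)+\frac{h_k}{h_{k-1}}\pi_{k-1}(x),
\quad k\geq1,
\label{eq:three-term}
\end{equation}
as a comparison of the coefficients of \(x^k\) shows. For \(k\geq0\),
define
\[
E_k^{\pm}=\frac{w(\pm c)\pi_k(\pm c)^2}{h_k},
\quad
d_k=\frac{1-c^2}{2}\bigl(E_k^+-E_k^-\bigr).
\]
Then
\begin{equation}
\theta_k=\frac{w(-c)}{w(c)}R_k^2=\frac{E_k^-}{E_k^+}.
\label{eq:theta}
\end{equation}
In particular, \(\theta_k<1\) if and only if \(d_k>0\).

\begin{lemma}\label{lem:limit}
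We have \(\theta_0<1\) and \(\lim_{k\to\infty}\theta_k=1\).
\end{lemma}

\begin{proof}
The first assertion follows from \(\pi_0=1\) and \(\beta>\alpha\).
Integrate \(\bigl((x\pm c)w\pi_k^2\bigr)'\) over \([-c,c]\). Since
\(\langle(x\pm c)\pi_k',\pi_k\rangle=kh_k\), the result is
\[
2cE_k^{\pm}
=2k+1+\frac1{h_k}\int_{-c}^{c}(x\pm c)w'(x)\pi_k(x)^2\,dx.
\]
The last term is at most \(2c\max_{[-c,c]}\lvert w'/w\rvert\) in absolute
value, whatever \(k\) is. Thus \(E_k^-/E_k^+\to1\).
\end{proof}

For a polynomial \(f\), set
\[
Lf=(1-x^2)f'+(\lambda-\nu x)f.
\]
The relation \(\bigl((1-x^2)w\bigr)'=2(\lambda-\nu x)w\) gives
\(\bigl((1-x^2)wfg\bigr)'=(gLf+fLg)w\). Therefore, for all polynomials
\(f\) and \(g\),
\begin{equation}
\langle Lf,g\rangle+\langle f,Lg\rangle
=(1-c^2)\bigl[wfg\bigr]_{-c}^{c}.
\label{eq:parts}
\end{equation}

\begin{lemma}[Integration identity]\label{lem:integration}
For \(k\geq0\),
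\begin{equation}
d_k=\lambda+(k+\nu-1)\Sigma_k-(k+\nu)\Sigma_{k+1}.
\label{eq:integration}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:parts}, \(d_k=\langle L\pi_k,\pi_k\rangle/h_k\). From
\(\pi_k=x^k-\Sigma_kx^{k-1}+\cdots\) we obtain
\[
L\pi_k=-(k+\nu)x^{k+1}+\bigl(\lambda+(k+\nu-1)\Sigma_k\bigr)x^k+\cdots.
\]
So \(L\pi_k+(k+\nu)\pi_{k+1}\) has degree at most \(k\), and its
coefficient of \(x^k\) is the right-hand side of \eqref{eq:integration}.
Now take the inner product with \(\pi_k\).
\end{proof}

\section{A kernel bound for the root sum}
\label{sec:kernel}

We use Markov's theorem in the following form
\cite[Theorem~6.12.2]{Szego1975}. \emph{Let \(W\) and \(\widetilde W\)
be weights on \([-c,c]\), positive and continuous on \((-c,c)\), such
that \(W/\widetilde W\) is strictly increasing. If \(y_1<\dots<y_n\) and
\(\widetilde y_1<\dots<\widetilde y_n\) are the zeros of their respective
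orthogonal polynomials of degree \(n\), then \(y_j>\widetilde y_j\) for
all \(j\).}

\begin{lemma}[Kernel bound]\label{lem:kernel}
If \(n\geq1\) and \(R_{n+1}\leq R_n\), then \(\Sigma_{n+1}<\lambda\).
\end{lemma}

\begin{proof}
Consider the kernel polynomials
\[
f(x)=\sum_{k=0}^{n}\frac{\pi_k(c)\pi_k(x)}{h_k},
\quad
g(x)=\sum_{k=0}^{n}\frac{\pi_k(-c)\pi_k(x)}{h_k},
\]
and put \(\kappa=f(-c)=g(c)\). Both have degree \(n\), and
\begin{equation}
\langle q,f\rangle=q(c),
\quad
\langle q,g\rangle=q(-c),
\quad \deg q\leq n.
\label{eq:reproducing}
\end{equation}
Applying this to multiples of \(c-x\) and of \(c+x\), we see that \(f\)
and \(g\) are orthogonal polynomials for the weights \((c-x)w(x)\) and
\((c+x)w(x)\), respectively. Thus \(f\) has \(n\) simple zeros in
\((-c,c)\). As \(f(c)>0\), it follows that \((-1)^n\kappa>0\).

The reflected polynomial \(f(-x)\) is orthogonal for \((c+x)w(-x)\), and
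the quotient
\[
\frac{(c+x)w(x)}{(c+x)w(-x)}=\left(\frac{1+x}{1-x}\right)^{2\lambda}
\]
is strictly increasing. By Markov's theorem, the ordered zeros \(y_j\)
of \(g(x)\) and \(\widetilde y_j\) of \(f(-x)\) satisfy
\(\widetilde y_j<y_j<c\). Hence
\begin{equation}
\frac{g'(c)+f'(-c)}{\kappa}
=\sum_{j=1}^{n}\left(\frac1{c-y_j}-\frac1{c-\widetilde y_j}\right)>0.
\label{eq:markov}
\end{equation}

We next evaluate \eqref{eq:parts} for this pair. The leading coefficient
of \(f\) is \(\pi_n(c)/h_n\), so \(Lf+(n+\nu)\pi_n(c)\pi_{n+1}/h_n\) has
degree at most \(n\). Moreover, \(\langle\pi_{n+1},g\rangle=0\). By
\eqref{eq:reproducing}, and by the same reasoning for \(Lg\),
\[
\begin{aligned}
\langle Lf,g\rangle
&=(1-c^2)f'(-c)+(\lambda+\nu c)\kappa
+\frac{n+\nu}{h_n}\,\pi_n(c)\pi_{n+1}(-c),
\\[4pt]
\langle f,Lg\rangle
&=(1-c^2)g'(c)+(\lambda-\nu c)\kappa
+\frac{n+\nu}{h_n}\,\pi_n(-c)\pi_{n+1}(c).
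\end{aligned}
\]
The right-hand side of \eqref{eq:parts} equals
\[
(1-c^2)\kappa\bigl(w(c)f(c)-w(-c)g(-c)\bigr)=2\kappa\sum_{k=0}^{n}d_k.
\]
Substitute \(\pi_k(-c)=(-1)^kR_k\pi_k(c)\) and divide \eqref{eq:parts}
by \(\kappa=(-1)^n\lvert\kappa\rvert\). This gives
\begin{equation}
\begin{split}
2\sum_{k=0}^{n}d_k
={}&2\lambda+(1-c^2)\frac{g'(c)+f'(-c)}{\kappa}
\\[4pt]
&+\frac{(n+\nu)\pi_n(c)\pi_{n+1}(c)}{h_n\lvert\kappa\rvert}
\,(R_n-R_{n+1}).
\end{split}
\label{eq:kernel-identity}
\end{equation}
By \eqref{eq:markov} and the hypothesis, the right-hand side exceeds
\(2\lambda\). The sum on the left telescopes by \eqref{eq:integration},
so
\[
(n+1)\lambda-(n+\nu)\Sigma_{n+1}>\lambda.
\]
Therefore \(\Sigma_{n+1}<n\lambda/(n+\nu)\leq\lambda\).
\end{proof}

\section{The maximum principle}
\label{sec:maximum}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Only \(0<c<1\) remains. Suppose that \(\theta_m\geq1\) for some \(m\).
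Since \(\theta_k\to1\), the sequence \((\theta_k)_{k\geq0}\) then has a
largest term \(\theta_n\geq1\), and \(n\geq1\) because \(\theta_0<1\).
By \eqref{eq:theta},
\[
R_{n-1}\leq R_n,
\quad
R_{n+1}\leq R_n.
\]
Divide \eqref{eq:three-term}, with \(k=n\), by \(\pi_n(x)\) and add the
values at \(x=c\) and \(x=-c\):
\[
2(\Sigma_n-\Sigma_{n+1})
=\frac{\pi_{n+1}(c)}{\pi_n(c)}\left(1-\frac{R_{n+1}}{R_n}\right)
+\frac{h_n\pi_{n-1}(c)}{h_{n-1}\pi_n(c)}
\left(1-\frac{R_{n-1}}{R_n}\right)\geq0.
\]
Thus \(\Sigma_{n+1}\leq\Sigma_n\), while Lemma~\ref{lem:kernel} gives
\(\Sigma_{n+1}<\lambda\). By \eqref{eq:integration},
\[
d_n=(\lambda-\Sigma_{n+1})+(n+\nu-1)(\Sigma_n-\Sigma_{n+1})>0.
\]
This means that \(\theta_n<1\), a contradiction.
\end{proof}

\section{Concluding remarks}

For \(0<c<1\), the argument uses only \(\lambda>0\) and \(\nu\geq0\). It
therefore proves \eqref{eq:gautschi} for all real \(\alpha<\beta\) with
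\(\alpha+\beta\geq-2\), which includes the whole range of the conjecture.
For exponents outside that range, \cite[Theorem~A.2]{BCT2026} reaches the
larger region \(\alpha+\beta\geq\max\{-5,-2/c^2\}\). We have not
reproved that extension.

\end{document}
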